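# The sharp shallow-water limit of linear water waves over steps and arbitrary rough bottoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulsen proved that linear water waves over a step of height $\gamma<1/2$ converge to a shallow-water transmission problem, with $H^1$ error $O((\sqrt\mu+\gamma\mu^{1/4})(1+t))$. We improve this to $O(\gamma\mu^{1/4}+\sqrt\mu+\mu t)$ for the elevation and $O(\sqrt\mu+\mu t)$ for the discharge, and we prove matching lower bounds. The time range of convergence grows from $o(\mu^{-1/4})$ to the optimal $o(\mu^{-1})$. The long-time estimate extends to all depths of bounded variation, and convergence holds for every simply connected channel. For steps of any height we determine the boundary layer and prove that a corrected transmission condition has accuracy $O(\mu(1+t))$. We also treat curved steps in higher dimension.

## 1. Introduction

### 1.1 Setting

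Fix $h_0\in(0,1)$. Let $\mu\in(0,1]$ and $\varepsilon=\sqrt\mu$, and write $\|\cdot\|$ for the $L^2$ norm. A *channel* is a simply connected open set $\Omega$ with
$$\mathbb R\times(-h_0,0)\subset\Omega\subset\mathbb R\times(-1,0).$$
No regularity is assumed, so jumps, thin barriers and overhangs are allowed. The *visible depth*
$$h(x)=\sup\{d:\{x\}\times(-d,0)\subset\Omega\}\in[h_0,1]$$
is lower semicontinuous. We call $\Omega$ a *graph channel* if $\Omega=\{-h(x)<y<0\}$. The *step* is the graph channel with $h=1$ for $x<0$ and $h=r:=1-\gamma\in[h_0,1)$ for $x\ge0$.

The Dirichlet–Neumann operator $G$ is defined by its quadratic form
$$\langle G\psi,\psi\rangle=\min_{\phi|_{y=0}=\psi}\mathcal D(\phi),\qquad \mathcal D(\phi)=\int_\Omega|\nabla_x\phi|^2+\mu^{-1}|\phi_y|^2. \tag{1}$$
The linear water-wave equations are $\zeta_t=G\psi$, $\psi_t=-\zeta$. The discharge $q=Q\psi$ is the $L^2$ function with $-q_x=G\psi$. For $U=(\zeta,q)$ we get
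$$U_t=L_wU:=(-q_x,-Q\zeta).$$

For measurable $a:\mathbb R\to[h_0,1]$, the shallow-water system with depth $a$ is
$$U_t=L_aU:=(-q_x,-a\zeta_x),\qquad D(L_a)=H^1\times H^1 .$$
The operator $L_a$ is skew-adjoint for $\|U\|_a^2=\int(|\zeta|^2+|q|^2/a)\,dx$. For the step and $a=h$, this is the transmission problem with $[\zeta]=[q]=0$, where $[f]=f(0+)-f(0-)$.

Let $S_w(t)$ and $S_a(t)$ be the corresponding groups. Given $U^0=(\zeta^0,q^0)$, put
$$U(t)=S_w(t)U^0,\qquad U^{\rm sw}(t)=S_h(t)U^0,\qquad |U^0|_k=\sum_{j\le k}\|L_h^jU^0\|.$$
For the step, $D(L_h^k)$ consists of the piecewise $H^k$ data satisfying the usual compatibility conditions.

Let $F$ map the strip $\{-\varepsilon<\operatorname{Im}w<0\}$ conformally onto $\Omega_\varepsilon=\{x+i\varepsilon y:(x,y)\in\Omega\}$, sending $\mathbb R$ increasingly onto $\mathbb R$. The *conformal depth* $m$ is defined by $m(F(\alpha))=F'(\alpha)$ for $\alpha\in\mathbb R$. We set
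$$\nu=1/m-1/h.$$

### 1.2 Previous results

For smooth bottoms the shallow-water error is $O(\mu t)$, even in the nonlinear case [1, 9]. For oscillating bottoms of small amplitude there are consistency results [5, 6].

For a discontinuous bottom, the best result we know is Paulsen's main theorem [14, Theorem 4.6]. It concerns the step with $\gamma,\mu<1/2$, and data $U^0=(\zeta^0,Q\psi^0)$ with $\zeta^0,\psi^0$ vanishing on a fixed interval $[-c_0,c_0]$. It states that
$$\|U(t)-U^{\rm sw}(t)\|_{H^1}\le C(\sqrt\mu+\gamma\mu^{1/4})(1+t)\big(\|\zeta^0\|_{H^5}+\|\psi^0_x\|_{H^5}\big). \tag{2}$$
The sharp rate is left open there; the numerical experiments suggest $\sqrt\mu$. Derivatives are not controlled pointwise near the step. The boundary layer is described at the level of consistency, for $\gamma\lesssim\mu^{1/4}$.

Long-wave models based on the conformal depth are due to Hamilton, Nachbin and Cathala [7, 13, 4]. As noted in [14], the remainder estimates of [4] are not uniform in $\mu$. Corrected transmission conditions involving a "blockage coefficient" have been derived by formal matched asymptotics [16, 11, 12].

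### 1.3 New results

**Theorem 1 (every channel).**

(a) For $U^0\in D(L_m^3)$ and $t\in\mathbb R$,
$$\|S_w(t)U^0-S_m(t)U^0\|\le\frac\mu3\big(2\|L_m^2U^0\|_m+|t|\,\|L_m^3U^0\|_m\big).$$
The constant is absolute, so $\Omega$ may depend on $\mu$.

(b) For fixed $\Omega$ and $U^0\in H^1$, we have $\|U(t)-U^{\rm sw}(t)\|\to0$ as $\mu\to0$, locally uniformly in $t$.

**Theorem 2 (bounded variation).** Suppose the pointwise total variation $V$ of $h$ is at most $V_0$. There is $C=C(h_0,V_0)$ such that, for all $t\in\mathbb R$,
$$\|U-U^{\rm sw}\|\le C\big(V\sqrt\mu+\mu(1+|t|)\big)|U^0|_3, \tag{3}$$
$$\|q_x-q_x^{\rm sw}\|+\|m\zeta_x-h\zeta_x^{\rm sw}\|+\|\zeta-\zeta^{\rm sw}\|_\infty\le C(\sqrt\mu+\mu|t|)|U^0|_4+C\|(m-h)\zeta^0_x\|, \tag{4}$$
$$\|U-U^{\rm sw}\|_{H^1}\le C\big(V^{1/2}\mu^{1/4}+\sqrt\mu+\mu|t|\big)|U^0|_4. \tag{5}$$
For graph channels, $V^{1/2}$ may be replaced by $V$ in (5).

Here the data need not vanish anywhere, and the jumps of $h$ may be dense.

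For the step, $m(x)\in(r,1)$ is determined by
$$\frac{\pi x}{\sqrt\mu}=r\log\frac{m+r}{m-r}-\log\frac{1+m}{1-m}. \tag{6}$$
Hence $A=\mu^{-1/4}\|\nu\|$ and $B=\mu^{-1/2}\int\nu$ depend only on $\gamma$. We shall see that $0<A\le C\gamma$ and that $B$ is the classical blockage coefficient
$$B=\frac1\pi\Big(\frac{1+r^2}{r}\log\frac{1+r}{1-r}-2\log\frac{4r}{1-r^2}\Big)>0. \tag{7}$$
Put $b(x)=\int_{-\infty}^x\nu-\sqrt\mu B\,\mathbf 1_{x>0}$. Fix $c_0\in(0,1)$, and let $X^k$ be the space of pairs in $H^k(\mathbb R)^2$ that vanish on $[-c_0,c_0]$.

**Theorem 3 (the step).** Let $U^0\in X^4$ and $t\ge0$. Put $p(t)=q^{\rm sw}(t,0)$ and $\eta=\sqrt\mu+\mu t$. In (a)–(c), $C=C(h_0,c_0)$.

(a) *Leading error.*
$$\|q-q^{\rm sw}\|_{H^1}+\|\zeta-\zeta^{\rm sw}\|_{L^2\cap L^\infty}+\Big|\,\|\zeta_x-\zeta^{\rm sw}_x\|-A\mu^{1/4}|p'(t)|\,\Big|\le C\eta\|U^0\|_{H^4}.$$

(b) *Boundary layer.* If $U^0\in X^5$, then
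$$\|q_x-q_x^{\rm sw}\|_\infty+\Big\|\zeta_x-\frac hm\,\zeta_x^{\rm sw}\Big\|_\infty\le C\eta\|U^0\|_{H^5}.$$

(c) *Corrected transmission condition.* Let $U^B$ solve the shallow-water system with depth $h$ on $x\ne0$, with data $U^0$ and
$$[q^B]=0,\qquad[\zeta^B]=-\sqrt\mu\,B\,q^B_t(t,0).$$
Then
$$\|q-q^B\|+\|\zeta-\zeta^B+b\,q^B_t\|\le C\mu(1+t)\|U^0\|_{H^4}.$$

(d) *Optimality.* Fix $\gamma$ and $k\ge4$. Take suprema over $0\le t\le T$ and over the unit ball of $X^k$. Uniformly for small $\mu$ and all $T\ge2$,
$$\sup\|\zeta-\zeta^{\rm sw}\|_{H^1}\asymp\mu^{1/4}+\min(1,\mu T),$$
$$\sup\|q-q^{\rm sw}\|_{H^1}\asymp\sup\|\zeta-\zeta^{\rm sw}\|\asymp\mu^{1/2}+\min(1,\mu T).$$

Thus the $H^1$ rate $\sqrt\mu$ suggested numerically in [14] is correct for $q$ and fails for $\zeta$. The next statement compares directly with (2).

**Corollary 4.** For the step, let $U^0=(\zeta^0,Q\psi^0)$ with $(\zeta^0,\psi_x^0)\in X^4$. Put $M=\|\zeta^0\|_{H^4}+\|\psi^0_x\|_{H^4}$. Then for $t\ge0$,
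$$\|\zeta-\zeta^{\rm sw}\|_{H^1}\le C(\gamma\mu^{1/4}+\sqrt\mu+\mu t)M,\qquad\|q-q^{\rm sw}\|_{H^1}\le C(\sqrt\mu+\mu t)M.$$
Theorem 3(d) also holds for this class of data.

**Theorem 5 (curved steps).** Let $\Sigma\subset\mathbb R^d$, $d\ge2$, be the boundary of a smooth bounded domain. Let $h:\mathbb R^d\to[h_0,1]$ be lower semicontinuous, and smooth with bounded derivatives on each side of $\Sigma$. Define $G$ by (1) on $\{-h(x)<y<0\}$.

Let $\zeta^0\in H^3$ and $\psi^0\in H^4$ vanish within distance $c_0$ of $\Sigma$. With these data, let $(\zeta,\psi)$ solve the water-wave equations, and let $\zeta^{\rm sw}_t=-\nabla\cdot(h\nabla\psi^{\rm sw})$, $\psi_t^{\rm sw}=-\zeta^{\rm sw}$. Then
$$\|\zeta-\zeta^{\rm sw}\|\le C(h,\Sigma,c_0)\sqrt\mu\,(1+|t|)\big(\|\zeta^0\|_{H^3}+\|\psi^0\|_{H^4}\big).$$

Theorems 1–3 separate two sources of error. Dispersion contributes $O(\mu(1+t))$ over any bottom, by an exact operator identity. Replacing $m$ by $h$ contributes $O(\|\nu\|_{L^1})$ when $h$ has bounded variation, and this error does not accumulate in time.

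Constants $C$ never depend on $\mu$ or $t$.

## 2. The equations in conformal form

The union of $\Omega_\varepsilon$, $\mathbb R$ and the mirror image of $\Omega_\varepsilon$ is simply connected. Let $F$ be the Riemann map from $\{|\operatorname{Im}w|<\varepsilon\}$ onto it, with $F(0)=0$ and $F'(0)>0$. By uniqueness, $F$ commutes with conjugation, so it has the properties required in §1.1. Comparison with the inscribed and circumscribed strips, by the Schwarz lemma, gives
$$h_0\le m\le1 .$$

Write $F^{-1}(x+i\varepsilon y)=\alpha(x,y)-i\varepsilon\theta(x,y)$ and $\alpha(x)=\alpha(x,0)$. In $\Omega$ we have $0<\theta<1$ and $\mu\theta_{xx}+\theta_{yy}=0$. On the surface,
$$\theta(x,0)=0,\qquad-\theta_y(x,0)=\alpha'(x)=1/m(x).$$

Moreover, $\theta\to1$ at every bottom point. Indeed, $\operatorname{Im}F$ is bounded, so $F'$ is bounded on each closed substrip. Since $F(\alpha)\to\pm\infty$ as $\alpha\to\pm\infty$, the image of such a substrip is closed in $\mathbb C$. It therefore cannot accumulate at a boundary point.

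The operator $D=-im\partial_x=-i\partial_\alpha$ is self-adjoint on $L^2(dx/m)=L^2(d\alpha)$, whose norm is equivalent to $\|\cdot\|$. Put
$$N=\varepsilon D\coth(\varepsilon D)=1+\mu\,\kappa(\varepsilon D)D^2,\qquad\kappa(s)=\frac{s\coth s-1}{s^2}.$$
We use the elementary bounds $0\le\kappa(s)\le\min(1/3,1/|s|)$ and $s\coth s\ge\max(1,|s|)$.

The Dirichlet integral is conformally invariant. Solving in the flat strip by Fourier transform, the minimum in (1) equals $\int(N^{-1}D\psi)\overline{D\psi}\,d\alpha$. Hence
$$G=-\partial_xQ,\qquad Q=N^{-1}m\,\partial_x .$$
This formula defines $Q\psi$ whenever $\psi_x\in L^2$. For the step it agrees with [14].

Equip $L^2\times H^{1/2}$ with the norm
$$\|U\|_w^2=\|\zeta\|^2+\int|N^{1/2}q|^2\,d\alpha .$$
The closed operator $\partial_x$ from the second factor to the first, with domain $H^1$, has adjoint $-Q$ with domain $H^{1/2}$. So $L_w$ is skew-adjoint on $H^{1/2}\times H^1$, and $S_w(t)$ is unitary. The bounds on $N$ give
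$$\|U\|\le\|U\|_w\le C(\|U\|+\varepsilon\|q_x\|),\qquad\|L_wU\|_w\le C\|U_x\|,\qquad\varepsilon\|(Q\zeta)_x\|\le C\|\zeta_x\|. \tag{8}$$

Let $U^0\in H^1\times H^2\subset D(L_w^2)$. The solution satisfies
$$m\zeta_x+q_t=-(N-1)q_t,\qquad Dq_t=im\zeta_{tt}. \tag{9}$$
Since $0\le N-1\le\varepsilon|D|$, unitarity and (8) give
$$\|m\zeta_x+q_t\|\le C\varepsilon\|L_w^2U^0\|_w\le C\varepsilon\big(\|(Q\zeta^0)_x\|+\|q^0_{xx}\|\big). \tag{10}$$
Also $\|U_t\|\le C\|U^0_x\|$. Therefore, for all $t$,
$$\|S_w(t)U^0\|_{H^1}\le C\|U^0\|_*,\qquad\|U^0\|_*:=\|U^0\|_{H^1}+\varepsilon\|q^0_{xx}\|. \tag{11}$$

## 3. Conformal depth and visible depth

Put
$$\omega(x)=\sup_z|h(x)-h(z)|\,e^{-|x-z|/\varepsilon},\qquad\omega_-(x)=\sup_z\,(h(x)-h(z))_+\,e^{-|x-z|/\varepsilon}.$$

**Lemma 6.** The following hold with constants independent of the channel.

(i) For every real $\chi\in C_c^\infty(\mathbb R)$,
$$\int\chi(\alpha(x))^2|\nu|\,dx\le C\int\chi(\alpha(x))^2\omega_-\,dx+\frac\mu3\|\chi'\|^2 .$$

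(ii) For a graph channel, $|\nu|\le C\omega$, and $|\partial_x^j(1/m)|\le C_j\varepsilon^{-j}\omega$ for $j\ge1$.

*Proof.* Fix $x_0$ and consider
$$u=\theta+\frac y{h(x_0)},\qquad\Psi=\sin(-y)\cosh\frac{x-x_0}{\varepsilon}.$$
Both are annihilated by $\mu\partial_x^2+\partial_y^2$ and vanish at $y=0$. At a bottom point $(x,y)$ we have $h(x)\le-y\le1$, so the boundary value of $u$ satisfies
$$1+\frac y{h(x_0)}\le\frac{h(x_0)-h(x)}{h(x_0)}\le C\omega_-(x_0)\Psi(x,y).$$
The function $u-C\omega_-(x_0)\Psi$ is bounded above, and $\Omega$ lies in a strip. The maximum principle therefore gives $u\le C\omega_-(x_0)\Psi$ in $\Omega$. Dividing by $-y$ and letting $y\uparrow0$ at $x=x_0$ yields
$$\nu\le C\omega_- . \tag{12}$$

For the opposite direction we use Ahlfors' length–area method [2]. Let $\Theta=\chi(\alpha(x,y))(1-\theta(x,y))$. By conformal invariance,
$$\mu\mathcal D(\Theta)=\int\chi(\alpha(x))^2\frac{dx}m+\frac\mu3\|\chi'\|^2 .$$
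On the segment $\{x\}\times(-h(x),0)$, the function $\Theta$ passes from $0$ to $\chi(\alpha(x))$. Cauchy–Schwarz gives $\mu\mathcal D(\Theta)\ge\int\chi(\alpha(x))^2\,dx/h$. Hence
$$-\int\chi(\alpha(x))^2\nu\,dx\le\frac\mu3\|\chi'\|^2.$$
Now (i) follows from (12) and $|\nu|=2\nu_+-\nu$.

In a graph channel, every $(x,y)\in\Omega$ satisfies $1+y/h(x_0)\ge-h_0^{-1}\omega(x_0)e^{|x-x_0|/\varepsilon}$. This inequality persists on the boundary, so the same comparison gives $|u|\le C\omega(x_0)\Psi$. Reflect $u$ oddly across $y=0$. Interior estimates for harmonic functions in the variables $(x/\varepsilon,y)$ give $|\partial_x^j\partial_yu(x_0,0)|\le C_j\varepsilon^{-j}\omega(x_0)$ for $j\ge0$. This is (ii). ∎

We draw two consequences. First, lower semicontinuity of $h$ gives $\omega_-\to0$ pointwise as $\mu\to0$. Since $|x|\le|\alpha(x)|\le|x|/h_0$, part (i) shows that, for every fixed channel,
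$$\nu\to0\quad\text{in }L^1_{\rm loc}. \tag{13}$$

Second, suppose $V<\infty$. Let $\lambda$ be the Stieltjes measure of $x\mapsto\operatorname{Var}(h;(-\infty,x])$, which has mass $V$. Then $\omega(x)\le\int e^{-|x-s|/\varepsilon}d\lambda(s)$, so $\|\omega\|_{L^1}\le2V\varepsilon$ and $\|\omega\|\le V\varepsilon^{1/2}$. Apply (i) to $\chi(\cdot/\ell)$, where $0\le\chi\le1$ and $\chi(0)=1$, and let $\ell\to\infty$. Since $\nu$ is bounded, we obtain
$$\delta:=\|\nu\|_{L^1}\le CV\varepsilon,\qquad\|\nu\|\le C(V\varepsilon)^{1/2}. \tag{14}$$
For graph channels, (ii) gives $\|\nu\|\le CV\varepsilon^{1/2}$. Note also that $|m-h|\le|\nu|$.

## 4. Proof of Theorem 1

For $Y=(\zeta,q)\in D(L_m^2)$ define $JY=(N\zeta,q)\in D(L_w)$. Since $QN=m\partial_x$, we have the exact identity
$$L_wJ=L_m .$$
Moreover $D^2\zeta=-m\,(L_m^2Y)_1$. Using $\kappa\le1/3$ and $m\le1$, we get
$$\|(J-1)Y\|_w=\mu\|\kappa(\varepsilon D)D^2\zeta\|\le\frac\mu3\|L_m^2Y\|_m. \tag{15}$$

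Let $u(t)=S_m(t)U^0$. Then $(\partial_t-L_w)Ju=(J-1)L_mu$. Duhamel's formula and (15) give
$$\|Ju(t)-S_w(t)JU^0\|_w\le\frac\mu3|t|\,\|L_m^3U^0\|_m .$$
Applying (15) to $u(t)$ and to $U^0$ proves (a).

Data that are regular for $L_h$ need not be regular for $L_m$. The next lemma removes this difficulty. Put $E(t)=S_m(t)-S_h(t)$.

**Lemma 7.** For $U^0\in D(L_h^3)$,
$$\|U(t)-U^{\rm sw}(t)\|\le C\mu(1+|t|)|U^0|_3+\|E(t)U^0\|+C\sup_{|s|\le1}\big(\|E(s)U^0\|+\|E(s)L_hU^0\|\big).$$

*Proof.* Choose $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$, and put
$$Y=\int S_m(-s)\varphi(s)S_h(s)U^0\,ds .$$
For $f\in C^1_c(\mathbb R;L^2)$, translation in $s$ shows that $\int S_m(-s)f(s)\,ds\in D(L_m)$, with image $\int S_m(-s)f'(s)\,ds$ under $L_m$. Thus $\|L_m^jY\|\le C|U^0|_3$ for $j\le3$.

Since $S_m(-s)S_h(s)-1=-S_m(-s)E(s)$ and $\int\varphi'=0$,
$$Y-U^0=-\int\varphi\,S_m(-s)E(s)U^0\,ds,$$
$$L_mY-L_hU^0=-\int S_m(-s)E(s)\big(\varphi'U^0+\varphi L_hU^0\big)\,ds .$$
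The first component of $L_mY-L_hU^0$ is $-\partial_x(Y-U^0)_2$. By (8), $\|Y-U^0\|_w$ is therefore bounded by the last term in the statement. Finally, write
$$U-U^{\rm sw}=(S_w-S_m)(U^0-Y)+(S_w-S_m)Y+E(t)U^0$$
and apply Theorem 1(a) to $Y$. ∎

For $Y\in H^1$ and $|t|\le T$, Duhamel's formula gives
$$\|E(t)Y\|\le C\int_{-T}^T\|(m-h)\,\partial_x(S_h(s)Y)_1\|\,ds .$$
This tends to $0$ by (13) and dominated convergence. Lemma 7 then proves (b) for $U^0\in D(L_h^3)$. This space is dense in $D(L_h)=H^1$, and both groups are uniformly bounded from $H^1$ to $L^2$. So (b) follows. ∎

## 5. Proof of Theorem 2

The next lemma is a sidewise energy estimate. For coefficients of bounded variation the method is classical; see Burq and Planchon [3]. We need it for coefficients that are only $L^1$-close to such a function.

**Lemma 8.** Let $a:\mathbb R\to[h_0,1]$ be measurable, and let $\Lambda>0$ satisfy $\Lambda\|1/a-1/h\|_{L^1}\le1$. Let $P$ be the spectral projection of $iL_a$ on $[-\Lambda,\Lambda]$. Then
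$$\sup_x\int_{\mathbb R}|(S_a(t)PY)(x)|^2\,dt\le C(h_0,V_0)\|Y\|^2 .$$

*Proof.* Mollify $h$ to obtain a smooth $\tilde h$ with values in $[h_0,1]$, such that $\int|\tilde h'|\le V$ and $\Lambda\|1/a-1/\tilde h\|_{L^1}\le2$.

The function $u=S_a(t)PY$ and each of its time derivatives are bounded in $H^1_x$. Its time frequencies lie in $[-\Lambda,\Lambda]$. Take a Schwartz function $\chi$ with $\chi(0)=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. For $\ell\ge1/\Lambda$ put
$$v=\chi(t/\ell)u,\qquad f=\ell^{-1}\chi'(t/\ell)u .$$
Then
$$\partial_xv_2=-\partial_tv_1+f_1,\qquad a\,\partial_xv_1=-\partial_tv_2+f_2,\qquad\|v_t(\cdot,x)\|_{L^2_t}\le2\Lambda\|v(\cdot,x)\|_{L^2_t}.$$

Let $e(x)=\int(|v_1|^2+|v_2|^2/\tilde h)\,dt$. Integration by parts in $t$ gives
$$e'=2\Big(\frac1{\tilde h}-\frac1a\Big)\operatorname{Re}\int\bar v_1\partial_tv_2\,dt+\Big(\frac1{\tilde h}\Big)'\int|v_2|^2dt+2\operatorname{Re}\int\Big(\frac{\bar v_1f_2}a+\frac{\bar v_2f_1}{\tilde h}\Big)dt .$$
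Hence
$$|e'|\le C\big(\Lambda|1/a-1/\tilde h|+|\tilde h'|+\ell^{-1}\big)e+C\ell\|f(\cdot,x)\|^2_{L^2_t}.$$

Energy conservation gives $\ell\|f\|^2_{L^2_{t,x}}\le C\|Y\|^2$ and $\int e\,dx\le C\ell\|Y\|^2$. By Gronwall's inequality, $e(x)\le C(e(x')+\|Y\|^2)$ whenever $|x-x'|\le\ell$. Averaging over $x'$ gives $e(x)\le C\|Y\|^2$. Let $\ell\to\infty$ and use Fatou's lemma. ∎

When $a=h$, every $\Lambda$ is admissible. By Fatou's lemma, the bound then holds for almost every $x$ without $P$. We combine the two cases by duality, as in Kato's theory of smooth perturbations [8].

**Proposition 9.** For $U^0\in H^1$, we have $\sup_{t\in\mathbb R}\|E(t)U^0\|\le C\delta\|L_hU^0\|$.

*Proof.* We may assume $\delta>0$. Take $a=m$ and $\Lambda=1/\delta$ in Lemma 8. For $Y\in L^2$ put $z(t)=S_m(t)PY$. Since $(\partial_t-L_m)U^{\rm sw}=(0,m\nu q_t^{\rm sw})$,
$$\frac d{dt}\langle U^{\rm sw},z\rangle_m=\int\nu\,q_t^{\rm sw}\,\bar z_2\,dx .$$
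Integrate in time, and apply Lemma 8 to $z$ and to $U_t^{\rm sw}=S_h(t)L_hU^0$. This gives
$$|\langle E(t)U^0,z(t)\rangle_m|\le\int|\nu(x)|\,\|q_t^{\rm sw}(\cdot,x)\|_{L^2_t}\|z(\cdot,x)\|_{L^2_t}\,dx\le C\delta\|L_hU^0\|\,\|Y\| .$$
Thus $\|PE(t)U^0\|_m\le C\delta\|L_hU^0\|$.

The seminorms $\|L_m\cdot\|$ and $\|L_h\cdot\|$ are both equivalent to $\|\partial_x\cdot\|$. So the remaining part satisfies
$$\|(1-P)E(t)U^0\|_m\le\delta\|L_mE(t)U^0\|_m\le C\delta\|L_hU^0\|.\qquad∎$$

Lemma 7, Proposition 9 and (14) prove (3).

For the derivative estimates we use
$$\partial_t(U-U^{\rm sw})=(S_w-S_h)L_hU^0+S_w(L_w-L_h)U^0. \tag{16}$$
Put $g=h\zeta^0_x$ and $\rho=(m-h)\zeta^0_x$. Then $Q\zeta^0=N^{-1}(g+\rho)$ and $\|g\|_{H^1}+\|q^0_{xx}\|\le C|U^0|_2$. Also
$$(L_w-L_h)U^0=\big(0,\;N^{-1}((N-1)g-\rho)\big).$$
The bounds on $N$ give
$$\|(L_w-L_h)U^0\|_w+\varepsilon\|(Q\zeta^0)_x\|\le C(\varepsilon|U^0|_2+\|\rho\|).$$
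Apply (3) to $L_hU^0$ in (16), and use (10). We obtain
$$\|\partial_t(U-U^{\rm sw})\|+\|m\zeta_x+q_t\|\le C(\varepsilon+\mu|t|)|U^0|_4+C\|\rho\| .$$
Both systems have $q_x=-\zeta_t$, and $h\zeta_x^{\rm sw}=-q_t^{\rm sw}$. So this bounds the first two terms of (4).

Next,
$$\zeta_x-\zeta_x^{\rm sw}=\frac{m\zeta_x-h\zeta_x^{\rm sw}}m-\nu\,q_t^{\rm sw},\qquad\|q_t^{\rm sw}\|_\infty\le C|U^0|_2. \tag{17}$$
The term $\nu q_t^{\rm sw}$ has $L^1$ norm at most $C\varepsilon|U^0|_2$. The inequality $|f(x)|\le\|f\|+\int_x^{x+1}|f'|$ therefore gives the $L^\infty$ bound in (4).

Finally, $\|\rho\|+\|\nu q_t^{\rm sw}\|\le C\|\nu\|\,|U^0|_2$. With (3), (4), (17) and the bounds on $\|\nu\|$ from §3, this proves (5) and its version for graph channels. ∎

## 6. The step

### 6.1 Preliminaries

The Schwarz–Christoffel map of the step is classical; see [11] or [14, Lemma 3.2 and Appendix A]. On the surface, after a translation of $\alpha$, it is given by (6) together with
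$$\frac{\pi\alpha}\varepsilon=\log\frac{1-m^2}{m^2-r^2}.$$
We have $\int\nu=\lim_{x\to+\infty}(\alpha-x/r)-\lim_{x\to-\infty}(\alpha-x)$. Letting $m\to r$ and $m\to1$, these two limits equal $\varepsilon/\pi$ times
$$\log\frac{1-r^2}{4r^2}+\frac1r\log\frac{1+r}{1-r}\qquad\text{and}\qquad\log\frac4{1-r^2}-r\log\frac{1+r}{1-r},$$
respectively. This gives the formula in (7). It is positive because $B\to0$ as $r\to1$ and $\pi\,dB/dr=(1-r^{-2})\log\frac{1+r}{1-r}<0$. Also $A>0$, because $m$ is continuous and $h$ jumps.

For the step, $\omega=\gamma e^{-|x|/\varepsilon}$. Lemma 6(ii) gives $A\le C\gamma$ and, for $x\ne0$ and $j\ge0$,
$$|\partial_x^j(m-h)|\le C_j\varepsilon^{-j}e^{-|x|/\varepsilon},\qquad|b|\le C\varepsilon e^{-|x|/\varepsilon}. \tag{18}$$
In particular, all these quantities are $O(\mu)$ on $|x|\ge c_0$.

**Lemma 10.** Suppose $f_x$ vanishes on $[-c_0,c_0]$, and let $Rf=Qf-hf_x$. Then
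$$\|(0,Rf)\|_*\le C\min\big(\|f_x\|_{H^2},\ \mu\|f_x\|_{H^4}\big).$$

*Proof.* Write $Rf=(m-h)f_x+(N^{-1}-1)(mf_x)$. By (18), the first term has $H^2$ norm at most $C\mu\|f_x\|_{H^2}$, and $\|D^j(mf_x)\|\le C\|f_x\|_{H^j}$ for $j\le4$. Since $\varepsilon|m_x|\le C$, every $v\in H^2$ satisfies $\|(0,v)\|_*\le C\sum_{j\le2}\|D^jv\|$. Now use $0\le1-N^{-1}\le\min(1,\mu D^2)$. ∎

### 6.2 Proof of Theorem 3(a) and Corollary 4

For $U^0\in X^4$ we have $|U^0|_4\le C\|U^0\|_{H^4}$ and $\|(m-h)\zeta_x^0\|\le C\mu\|U^0\|_{H^1}$. So (3) and (4) bound the first two terms in (a).

Since $\|q^{\rm sw}_{tx}\|_\infty=\|\zeta_{tt}^{\rm sw}\|_\infty\le C|U^0|_3$,
$$\|\nu\,(q_t^{\rm sw}-p'(t))\|\le C\|x\nu\|\,|U^0|_3\le C\varepsilon^{3/2}|U^0|_3 .$$
Combining this with (4), (17) and $\|\nu\|=A\mu^{1/4}$ proves (a).

In Corollary 4, $U^0=(\zeta^0,h\psi^0_x)+(0,R\psi^0)$. The first summand lies in $X^4$. By Lemma 10 and (11), the second contributes at most $C\mu M$ in $H^1$ to each solution, for all time. The estimates therefore follow from (a). The map $(\zeta^0,\psi^0_x)\mapsto(\zeta^0,h\psi_x^0)$ is an isomorphism of $X^k$, so the last assertion of the corollary follows from (d), which is proved below. ∎

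### 6.3 Proof of Theorem 3(b)

We have $L_hU^0\in X^4$ and $(L_w-L_h)U^0=-(0,R\zeta^0)$. Apply (a), Lemma 10 and (11) in (16) to get
$$\|\partial_t(U-U^{\rm sw})\|_\infty\le C\eta\|U^0\|_{H^5}.$$
It remains to show that $\|m\zeta_x+q_t\|_\infty\le C\varepsilon\|U^0\|_{H^5}$.

By Lemma 10, $L_w^2U^0=((Q\zeta^0)_x,\,Q(q^0_x))$ satisfies $\|L_w^2U^0\|_*\le C\|U^0\|_{H^5}$. Hence $\|\zeta_{tt}\|_{H^1}\le C\|U^0\|_{H^5}$, by (11). Since $\|m_x\|\le C\varepsilon^{-1/2}$, the second identity in (9) gives
$$\|D^2q_t\|\le C\|(m\zeta_{tt})_x\|\le C\varepsilon^{-1/2}\|U^0\|_{H^5}.$$
Finally $\kappa\in L^2(\mathbb R)$, so Cauchy–Schwarz in frequency gives
$$\|m\zeta_x+q_t\|_\infty=\mu\|\kappa(\varepsilon D)D^2q_t\|_\infty\le C\mu\varepsilon^{-1/2}\|D^2q_t\|\le C\varepsilon\|U^0\|_{H^5}.\qquad∎$$

### 6.4 Proof of Theorem 3(c)

Normalize $\|U^0\|_{H^4}=1$. Put $c_-=1$, $c_+=\sqrt r$, $Z=1/c_-+1/c_+$ and $\tau=\varepsilon B/Z$.

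*The corrected solution.* By the method of characteristics, for $t\ge0$,
$$Zp(t)=(\zeta^0+q^0/c_-)(-c_-t)-(\zeta^0-q^0/c_+)(c_+t).$$
Set $p=0$ for $t<0$; then $\|p\|_{H^4(\mathbb R)}\le C$. Let $p_B=(1+\tau\partial_t)^{-1}p$. This function vanishes for $t\le0$, and by Plancherel,
$$\|p_B\|_{H^4}\le C,\qquad\|p_B-p+\tau p'\|\le C\mu. \tag{19}$$

Define the outgoing wave
$$\mathcal W[g](t,x)=(\pm1/c_\pm,\,1)\,g(t-|x|/c_\pm),\qquad\pm x>0 .$$
It solves the shallow-water system on $x\neq0$. Its first component jumps by $Zg(t)$, and its second is continuous. Since $Z(p_B-p)=-\varepsilon Bp_B'$,
$$U^B=U^{\rm sw}+\mathcal W[p_B-p]. \tag{20}$$
The solution is unique because $\|U^B\|_h^2+\varepsilon B|q^B(t,0)|^2$ is conserved. By (19) and (20), $\|\partial_t^jU^B\|_\infty\le C$ for $j\le3$.

*Comparison with depth $m$.* Let $\tilde U=(\zeta^B-bq_t^B,\,q^B)$. Since $[b]=-\varepsilon B$, it is continuous at $x=0$, and so lies in $H^1$. Using $b'=\nu$ for $x\ne0$ and $q^B_{tx}=-\zeta^B_{tt}$, we find
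$$(\partial_t-L_m)\tilde U=\Phi:=(-b\,q^B_{tt},\ m\,b\,\zeta^B_{tt}).$$
By (18), $\|\Phi\|_{L^1}+\|\Phi_t\|_{L^1}\le C\mu$ and $\|\tilde U(0)-U^0\|\le C\mu$.

Let $\mathcal R=(1-L_m)^{-1}$. Its adjoint $(1+L_m)^{-1}$ maps $L^2$ into $H^1\subset L^\infty$ with uniformly bounded norm. Hence $\|\mathcal Rf\|\le C\|f\|_{L^1}$. Integration by parts in $s$ gives
$$\int_0^tS_m(t-s)\Phi\,ds=\mathcal R\Phi(t)-S_m(t)\mathcal R\Phi(0)+\int_0^tS_m(t-s)\mathcal R(\Phi-\Phi_s)\,ds .$$
Therefore $\|\tilde U(t)-S_m(t)U^0\|\le C\mu(1+t)$.

By (18), $\|L_m^jU^0\|\le C$ for $j\le3$. Theorem 1(a) now gives $\|U-\tilde U\|\le C\mu(1+t)$. ∎

### 6.5 Proof of Theorem 3(d)

The upper bounds follow from (a), from (11), and from the boundedness of $S_h(t)$ on $H^1$. For the lower bounds, fix a real $f\in C_c^\infty(-2,-1)$ such that $(f,f)$ has norm one in $X^k$.

*The step.* Take $U^0=(f,f)$, so that $p(t)=2f(-t)/Z$. At a time $t\in(1,2)$ with $p'(t)\ne0$, part (a) gives $\|\zeta_x-\zeta_x^{\rm sw}\|\ge c\mu^{1/4}$ for small $\mu$.

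At $t=2$, part (c), (19), (20) and $\|b\|\le C\mu^{3/4}$ give
$$U-U^{\rm sw}=-\tau\,\mathcal W[p']+O(\mu^{3/4})\quad\text{in }L^2 .$$
Both components of $\mathcal W[p'](2,\cdot)$ are nonzero, and $B>0$. Hence $\|\zeta-\zeta^{\rm sw}\|$ and $\|q-q^{\rm sw}\|$ are both at least $c\sqrt\mu$.

*Dispersion.* Fix $\mu$ and $t=\min(T,1/\mu)$. Take $U_n^0=(f,-f)(\cdot+n)$, for which $U^{\rm sw}=(f,-f)(x+n+t)$. Translate $\alpha$ so that $\alpha(x)-x\to0$ as $x\to-\infty$. Define $v=(v_1,v_2)$ by
$$\hat v_1(s,\xi)=e^{is\xi\sigma(\xi)}\hat f(\xi),\qquad\hat v_2=-\sigma\hat v_1,\qquad\sigma(\xi)=\Big(\frac{\tanh\varepsilon\xi}{\varepsilon\xi}\Big)^{1/2}.$$
Then $\tilde U_n(s,x)=v(s,\alpha(x)+n)$ satisfies
$$(\partial_s-L_w)\tilde U_n=\big((1-1/m)\,\partial_sv_1(s,\alpha+n),\ 0\big).$$
Since $m\to1$ at $-\infty$, this tends to $0$ in $L^1(0,t;L^2)$ as $n\to\infty$. By (8) and $0\le1-\sigma\le\mu\xi^2$, we also have $\limsup_n\|\tilde U_n(0)-U_n^0\|_w\le C\mu$.

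By Duhamel's formula, the lower limit as $n\to\infty$ of each of $\|\zeta-\zeta^{\rm sw}\|$ and $\|q-q^{\rm sw}\|$ at time $t$ is therefore at least
$$c\,\big\|(e^{it\xi(\sigma-1)}-1)\hat f\big\|-C\mu .$$
For $|\xi|\le1$ we have $c\mu\xi^2\le1-\sigma\le\mu\xi^2$. Also $\mu t\le1$, and $\hat f$ is analytic and not identically zero. So the last display is at least $c\mu t-C\mu$. Adding the lower bounds from the step absorbs $C\mu$ and proves (d). ∎

## 7. Proof of Theorem 5

All functions here are real. The form (1) lies between the forms of the flat layers of depths $h_0$ and $1$, so it is closed on $H^{1/2}$. Let
$$\mathcal A=-\nabla\cdot h\nabla,\qquad\mathcal E=(1+G)^{-1}-(1+\mathcal A)^{-1}.$$
Testing (1) with functions independent of $y$ shows that $G\le\mathcal A$, so $\mathcal E\ge0$. We bound $\mathcal E$ from above by the complementary energy method of Prager and Synge [15].

*The resolvent.* Let $f\in L^2$, $u=(1+\mathcal A)^{-1}f$, $\mathbf v=h\nabla u$ and $\mathcal N(u)=\|\nabla u\|+\|\mathcal Au\|$. Let $\Sigma_\varepsilon=\{\operatorname{dist}(\cdot,\Sigma)<\varepsilon\}$ and
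$$k=\min\big(h,\ h_0+\operatorname{dist}(\cdot,\Sigma)/\varepsilon\big).$$
The function $k$ is Lipschitz, with $h_0\le k\le h$ and $|\nabla k|\le C/\varepsilon$. It equals $h$ outside $\Sigma_\varepsilon$.

For $\phi\in H^1(\Omega)$ let $\phi_0=\phi|_{y=0}$ and $\bar\phi=k^{-1}\int_{-k}^0\phi\,dy\in H^1(\mathbb R^d)$. Then
$$\langle f,\phi_0\rangle=\langle u,\phi_0\rangle+\langle\mathcal Au,\phi_0-\bar\phi\rangle+\langle\mathbf v,\nabla\bar\phi\rangle .$$
Computing $\phi_0-\bar\phi$ and $\nabla\bar\phi$, we get
$$\langle f,\phi_0\rangle=\langle u,\phi_0\rangle+\int_{\mathbb R^d}\int_{-k}^0\Big\{\frac{\mathbf v}k\cdot\nabla_x\phi+\Big(\big(1+\tfrac yk\big)\mathcal Au+\frac{y\,\mathbf v\cdot\nabla k}{k^2}\Big)\phi_y\Big\}\,dy\,dx .$$
Insert this into
$$\langle(1+G)^{-1}f,f\rangle=\sup_\phi\big(2\langle f,\phi_0\rangle-\|\phi_0\|^2-\mathcal D(\phi)\big)$$
and use Young's inequality. Subtracting $\langle u,f\rangle=\|u\|^2+\int|\mathbf v|^2/h$ gives
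$$\langle\mathcal Ef,f\rangle\le\int\Big(\frac1k-\frac1h\Big)|\mathbf v|^2+C\mu\int\big(|\mathcal Au|^2+|\nabla k|^2|\mathbf v|^2\big)\le C\int_{\Sigma_\varepsilon}|\nabla u|^2+C\mu\,\mathcal N(u)^2. \tag{21}$$

By regularity for transmission problems [10, Theorem 4.20], applied to $u$ minus a local mean, $\nabla u$ has $H^1$ norm at most $C\mathcal N(u)$ in a fixed collar on each side of $\Sigma$. The trace inequality on parallel surfaces then gives $\int_{\Sigma_\varepsilon}|\nabla u|^2\le C\varepsilon\mathcal N(u)^2$. Hence $\langle\mathcal Ef,f\rangle\le C\varepsilon\mathcal N(u)^2$ and $\|\mathcal E\|\le C\varepsilon$.

Put $\Pi u=\mathcal E(1+\mathcal A)u$. Positivity of $\mathcal E$ gives
$$\|\Pi u\|^2\le\|\mathcal E\|\langle\mathcal Ef,f\rangle\le C\mu\,\mathcal N(u)^2. \tag{22}$$
Expanding the square and using $G\le\mathcal A$ gives $\|(1+G)^{1/2}\Pi u\|^2\le\langle\mathcal Ef,f\rangle$. If $u$ vanishes within distance $c_0$ of $\Sigma$, then the integral over $\Sigma_\varepsilon$ in (21) is zero unless $\mu>c_0^2$. For such $u$, therefore,
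$$\|G^{1/2}\Pi u\|\le C\varepsilon\,\mathcal N(u). \tag{23}$$

*The evolution.* The data satisfy $\psi^0\in D(\mathcal A^2)$ and $\zeta^0\in D(\mathcal A^{3/2})$. Let $M=\|\zeta^0\|_{H^3}+\|\psi^0\|_{H^4}$. For $1\le j\le4$, the energies $\|\mathcal A^{j/2}\psi^{\rm sw}\|^2+\|\mathcal A^{(j-1)/2}\zeta^{\rm sw}\|^2$ are conserved. So, for all $t$,
$$\mathcal N((1+\mathcal A)\psi^{\rm sw})+\mathcal N(\zeta^{\rm sw})\le CM .$$

The function $\tilde\psi=\psi^{\rm sw}+\Pi\psi^{\rm sw}=(1+G)^{-1}(1+\mathcal A)\psi^{\rm sw}$ satisfies
$$\tilde\psi_{tt}+G\tilde\psi=-\Pi(1+\mathcal A)\psi^{\rm sw}.$$
The energy estimate for $\psi-\tilde\psi$, with (22) and (23), gives
$$\|\psi_t-\tilde\psi_t\|\le\|\Pi\zeta^0\|+\|G^{1/2}\Pi\psi^0\|+C\varepsilon|t|M\le C\varepsilon(1+|t|)M .$$
Since $\zeta-\zeta^{\rm sw}=\tilde\psi_t-\psi_t+\Pi\zeta^{\rm sw}$, one more use of (22) proves the theorem. ∎
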